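\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Op}{\mathrm{Op}^W}

\title{A short proof of the genericity of transporters\\
for the quantum harmonic oscillator on $\R$}
\author{Claude}
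\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $\im\pa_t u=\frac12(-\pa_x^2+x^2)u+V(t,x,D)u$ on the real line, with $V$ a
selfadjoint, $2\pi$-periodic, classical pseudodifferential perturbation of order $0$.
Maspero proved that, under an explicit open and dense condition on the principal symbol,
some solution has $\cH^r$-norm growing like $t^r$. We give a direct proof of this theorem.
From two constants of the classical motion we build a bounded observable, localized at
energies of size $t$, whose expectation increases up to an integrable error.
The argument rests on the basic Weyl calculus alone, and needs no normal form, Mourre theory
or local energy decay. It gives a single solution which grows in all the positive Sobolev
norms, and it shows that the growth occurs for an open and dense set of initial data.
\end{abstract}

\section{Introduction and main result}

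This note concerns the transfer of energy to high frequencies for the equation
\begin{equation}\label{eq}
\im\pa_t u=H_0u+V(t,x,D)u,\qquad H_0:=\tfrac12(-\pa_x^2+x^2),\qquad x\in\R,
\end{equation}
where $V$ is bounded, selfadjoint and has period $2\pi$ in time. The transfer is measured
in the Sobolev scale $\cH^r$ of $H_0$, with norms $\norm{u}_r:=\norm{H_0^ru}_{L^2}$;
we set $\cH^\infty:=\bigcap_r\cH^r$. In the terminology of \cite{Mas22}, $V$ is a
\emph{transporter} when some solution of \eqref{eq} is unbounded in some $\cH^r$, $r>0$.

Maspero \cite{Mas23} found a simple criterion for a classical operator of order $0$ to be a
transporter, and showed that it holds generically. Write $z=(x,\xi)$, let
$h_0(z):=\frac12|z|^2$, and let
$\phi^t(z):=(x\cos t+\xi\sin t,\,-x\sin t+\xi\cos t)$ be the flow of $h_0$.
The \emph{resonant average} of the principal symbol $v_0$ of $V$ is
\[
\la v_0\ra(z):=\frac1{2\pi}\int_0^{2\pi}v_0(t,\phi^t(z))\,\di t,
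\]
and, with $\{f,g\}:=\pa_\xi f\,\pa_xg-\pa_xf\,\pa_\xi g$, the criterion reads
\begin{equation}\label{cond}
\{\la v_0\ra,h_0\}\not\equiv0\quad\text{in }|z|\ge1.
\end{equation}
Our purpose is to derive this result from one differential inequality for the original
equation \eqref{eq}.

\subsection{Main result}

We keep the setting of \cite{Mas23}, in which $h_0$ has order $1$ and
$\T=\R/2\pi\mathbb Z$.

\begin{definition}
$(i)$ For $m\in\R$, $S^m$ is the Fr\'echet space of the $f\in C^\infty(\R^2)$ such that
$|\pa_z^\alpha f(z)|\le C_\alpha(1+|z|^2)^{m-|\alpha|/2}$ for every multi-index $\alpha$.

\noindent
$(ii)$ The space $C^0_r(\T,S^0_\cl)$ of real, periodic, classical symbols of order $0$
consists of the sums
\begin{equation}\label{dec}
v=v_0+v_{-\mu},\qquad v_0\in C^0(\T,S^0),\qquad
v_{-\mu}\in C^0(\T,S^{-\mu})\ \text{ for some }\mu>0,
\end{equation}
where both terms are real and $v_0(t,\lambda z)=v_0(t,z)$ for $\lambda\ge1$, $|z|\ge1$.
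The \emph{principal symbol} $v_0$ is determined by $v$ in $|z|\ge1$.
\end{definition}

Decreasing $\mu$ if necessary, we always take $\mu\le1$. The distance on
$C^0_r(\T,S^0_\cl)$ is
\begin{equation}\label{dist}
\mathtt d(v,w):=\sum_{j\ge0}\frac1{2^j}\frac{\wp_j(v-w)}{1+\wp_j(v-w)},\qquad
\wp_j(v):=\sum_{|\alpha|\le j}\sup_{t,z}\,(1+|z|^2)^{|\alpha|/2}|\pa_z^\alpha v(t,z)|,
\end{equation}
and symbols are quantized by the Weyl rule
\[
\big(\Op(a)u\big)(x):=\frac1{2\pi}\iint e^{\im(x-y)\xi}\,
a\Big(\frac{x+y}2,\xi\Big)u(y)\,\di y\,\di\xi .
\]

\begin{theorem}\label{main}
Let $\sV$ be the set of the $v\in C^0_r(\T,S^0_\cl)$ which satisfy \eqref{cond}.
\begin{itemize}
\item[(i)] If $v\in\sV$ and $V=\Op(v)$, there are a solution $\psi(t)\in\cH^\infty$ of
\eqref{eq} and a time $T>0$ such that, for every $r>0$ and some $c_r>0$,
\begin{equation}\label{growth}
\norm{\psi(t)}_r\ge c_r\la t\ra^r\qquad\forall t\ge T .
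\end{equation}
\item[(ii)] $\sV$ is open and dense in $C^0_r(\T,S^0_\cl)$ for the distance \eqref{dist}.
\end{itemize}
\end{theorem}

Three remarks on the statement are in order.
\begin{enumerate}
\item This is the main theorem of \cite{Mas23}, with the addition that $\psi$ and $T$ do not
depend on $r$. The datum is explicit: $\psi(T)$ is a Gaussian coherent state.
\item The same proof gives the growth $t^r$ for an open and dense set of data in $\cH^r$;
see Remark \ref{rem:data}.
\item The exponent cannot be raised, because all solutions in $\cH^r$ satisfy
$\norm{u(t)}_r=O(\la t\ra^r)$ \cite{del,MaRo}. We do not use this upper bound.
\end{enumerate}

The idea of the proof is as follows. Outside the unit disc, the classical system with
Hamiltonian $h_0+v_0$ is solved by one integration, and \eqref{cond} produces an orbit whose
energy grows linearly. We take a bump function $q(t,z)$ centered on this orbit, of fixed width
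in the angle and of width proportional to $t$ in the energy. Since the bump widens while it is
transported, its value can only increase along any classical orbit. In fact we arrange that
\[
\pa_tq+\{h_0+v_0,q\}=t^{-1}b^2
\]
for a real symbol $b$. Both $q$ and $b$ live where $h_0$ has size $t$, so each order gained
in the symbolic calculus is a factor $t^{-1}$. The quantum corrections and the effect of
$v_{-\mu}$ are therefore $O(t^{-1-\mu})$, which is integrable. Hence a wave packet placed
at the center of the bump at a late time keeps a fixed part of its mass there forever,
and this is \eqref{growth}.

We now situate the argument among earlier works. The first transporter for \eqref{eq} is
due to Delort \cite{del}; further examples are in \cite{Mas19,Mas22}. The only previous proof
of the generic result known to us is that of \cite{Mas23}. It follows the scheme of
\cite{Mas22}, which Langella, Maspero and Rotolo \cite{LMR} also apply in dimension two.
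That proof performs a normal form to high order, determines the essential spectrum of the
effective Hamiltonian, and obtains a Mourre estimate from functional calculus and the
G\r{a}rding inequality. It then invokes an abstract local energy decay theorem, and restores
the remainder of the normal form by means of the upper bounds of \cite{MaRo}.
None of these steps is needed here.

The tools that we do use have their own history. Time dependent observables whose Heisenberg
derivative is nonnegative up to an integrable error are the \emph{propagation observables} of
scattering theory, see Sigal--Soffer \cite{SS}, Hunziker--Sigal--Soffer \cite{HSS} and
Derezi\'nski--G\'erard \cite{DG}. They also lie behind the abstract decay theorem just
mentioned. Our contribution is to write such an observable explicitly for \eqref{eq} itself.
The reading of \eqref{cond} in action-angle variables, and the proof of density by adding one
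resonant symbol, come from \cite{Mas23}. Coherent states following an unbounded classical orbit
were used by Haus and Maspero \cite{HM} to obtain growth over long finite times for
semiclassical anharmonic oscillators. Finally, positive commutator estimates have been applied
directly to well prepared data, after a normal form, for perturbations of order one, where the
growth is exponential. See Rotolo \cite{Rot} for linear transport equations and Maspero and
Murgante \cite{MM} for a quasilinear Schr\"odinger equation.

\section{Pseudodifferential operators}

The textbook facts below are the only results that we take from the literature.

\paragraph{Symbolic calculus.}
For the next statement see \cite[\S\S18.5--18.6]{Ho}, \cite[Chapter IV]{Sh} and \cite{He}.

\begin{theorem}\label{calc}
Let $a\in S^m$ and $a'\in S^{m'}$, with $m,m'\in\R$.
\begin{itemize}
\item[(i)] For every $s\in\R$, $\Op(a)$ maps $\cH^s$ to $\cH^{s-m}$, with norm bounded by a
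continuous seminorm of $a\in S^m$. It is symmetric if $a$ is real.
\item[(ii)] The operators
\[
\Op(a)\Op(a')-\Op(aa')\qquad\text{and}\qquad
\im[\Op(a),\Op(a')]-\Op(\{a,a'\})
\]
have symbols in $S^{m+m'-1}$ and $S^{m+m'-2}$ respectively. In particular
$[\Op(a),\Op(a')]$ has symbol in $S^{m+m'-1}$. These symbols stay bounded in the
classes indicated when $a$ and $a'$ stay bounded in $S^m$ and $S^{m'}$.
\item[(iii)] Since $h_0$ is quadratic, $\im[H_0,\Op(a)]=\Op(\{h_0,a\})$.
\end{itemize}
\end{theorem}

\paragraph{Flow.}
The group $e^{-\im tH_0}$ is isometric on each $\cH^r$, and $V\in C^0(\T,\cL(\cH^r))$ by
Theorem \ref{calc}$(i)$. Iterating Duhamel's formula, a datum in $\cH^r$ given at any time thus
generates a unique global solution of \eqref{eq} in $C^0(\R,\cH^r)$. Solutions with datum in
$\cH^\infty$ belong to $C^1(\R,\cH^r)$ for all $r$. The $L^2$-norm is conserved.

\paragraph{Coherent states.}
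For $z=(x,\xi)$, the function $\Phi_z(y):=\pi^{-1/4}e^{\im\xi y-(y-x)^2/2}$ belongs to
$\cH^\infty$ and has $\norm{\Phi_z}_0=1$. For $a\in S^0$ one has \cite[Chapter 2]{CoRo}
\[
\la\Op(a)\Phi_z,\Phi_z\ra=\frac1\pi\int_{\R^2}a(z+\zeta)\,e^{-|\zeta|^2}\di\zeta .
\]
As $\pi^{-1}\int|\zeta|e^{-|\zeta|^2}\di\zeta=\sqrt\pi/2<1$, it follows that
\begin{equation}\label{coh}
\big|\la\Op(a)\Phi_z,\Phi_z\ra-a(z)\big|\le\norm{\nabla a}_{L^\infty}.
\end{equation}

\section{The propagation observable}

Fix $v\in\sV$, decomposed as in \eqref{dec}, and let $V=\Op(v)$. The growth of Sobolev norms
will be read off from the following family of operators.

\begin{proposition}\label{prop}
There are $T_0\ge1$, $C>0$ and a selfadjoint family $Q\in C^1([T_0,\infty),\cL(L^2))$ with
the following properties for all $t\ge T_0$.
\begin{itemize}
\item[(i)] For every $r\ge0$, $\norm{Q(t)u}_0\le C_r\,t^{-r}\norm{u}_r$, with $C_r$
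independent of $t$ and $u$.
\item[(ii)] There is $z_t\in\R^2$ such that
$\la Q(t)\Phi_{z_t},\Phi_{z_t}\ra\ge1-Ct^{-1/2}$.
\item[(iii)] Every solution $u(t)\in\cH^\infty$ of \eqref{eq} satisfies
\begin{equation}\label{mono}
\la Q(t)u(t),u(t)\ra\ \ge\ \la Q(s)u(s),u(s)\ra-Cs^{-\mu}\norm{u(s)}_0^2,
\qquad T_0\le s\le t .
\end{equation}
\end{itemize}
\end{proposition}

We first solve the classical system. In the action-angle variables
$x=\sqrt{2I}\sin\vartheta$, $\xi=\sqrt{2I}\cos\vartheta$ we have $h_0=I$, the flow $\phi^t$
is $\vartheta\mapsto\vartheta+t$, and
$\{f,g\}=\pa_If\,\pa_\vartheta g-\pa_\vartheta f\,\pa_Ig$. For $I\ge\frac12$ the principal
symbol does not depend on $I$, and we write it as $v_0(t,\vartheta)$. The derivative along
classical orbits is then
\[
\cD:=\pa_t+\{h_0+v_0,\,\cdot\,\}
=\pa_t+\pa_\vartheta-(\pa_\vartheta v_0)(t,\vartheta)\,\pa_I
\qquad\text{in }I>\tfrac12 .
\]
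For $t>0$ define
\begin{equation}\label{vars}
\theta:=\vartheta-t,\qquad
g(t,\theta):=-\frac1t\int_0^t(\pa_\vartheta v_0)(s,\theta+s)\,\di s,\qquad
\sigma:=\frac It-g(t,\theta).
\end{equation}
Clearly $\cD\theta=0$, hence
$\cD\big(t\,g(t,\theta)\big)=-(\pa_\vartheta v_0)(t,\vartheta)=\cD I$. So $\theta$ and
$t\sigma$ are constants of motion, that is,
\begin{equation}\label{motion}
\cD\theta=0,\qquad\cD\sigma=-\frac\sigma t\qquad\text{in }I>\tfrac12 .
\end{equation}
Each function $\pa_\theta^kg$, $k\ge0$, is bounded and of class $C^1$ on $(0,\infty)\times\T$.
The integrand in \eqref{vars} is $2\pi$-periodic in $s$, so that, uniformly in $\theta$,
\begin{equation}\label{omega}
\lim_{t\to\infty}g(t,\theta)=\omega_v(\theta)
:=-\frac1{2\pi}\int_0^{2\pi}(\pa_\vartheta v_0)(s,\theta+s)\,\di s
=-\pa_\theta\la v_0\ra(\theta).
\end{equation}
Since $\{\la v_0\ra,h_0\}=-\pa_\vartheta\la v_0\ra$, condition \eqref{cond} says exactly that
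$\omega_v\not\equiv0$.

\begin{lemma}\label{lem}
There are $T_0\ge1$ and real functions $q,b$ on $[T_0,\infty)\times\R^2$, with
$q\in C^1([T_0,\infty),S^0)$, such that:
\begin{itemize}
\item[(a)] for every $m\in\R$, the symbols $t^mq(t,\cdot)$ and $t^mb(t,\cdot)$ are bounded in
$S^m$, uniformly in $t\ge T_0$;
\item[(b)] for every $t\ge T_0$ there is a point $z_t$ with $q(t,z_t)=1$;
\item[(c)] $\pa_tq+\{h_0+v_0,q\}=t^{-1}b^2$ on $[T_0,\infty)\times\R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\omega_v$ has zero mean and is not identically zero, so it is positive at some
$\theta_0\in\T$. By \eqref{omega} there are $c>0$, an open arc $J\ni\theta_0$ and
$T_0\ge\max(1,c^{-1})$ such that
\[
g(t,\theta)\ge2c\qquad\text{for }\theta\in J,\ t\ge T_0 .
\]
Choose a real $\chi\in C_c^\infty(J)$ with $\chi(\theta_0)=1$, and a real even
$\beta\in C_c^\infty((-c,c))$ with $\int_0^\infty s\beta(s)^2\di s=1$. Put
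$F(\sigma):=\int_\sigma^\infty s\beta(s)^2\di s$. The integrand being odd,
\begin{equation}\label{F}
F\in C_c^\infty((-c,c)),\qquad F(0)=1,\qquad
-\sigma F'(\sigma)=\big(\sigma\beta(\sigma)\big)^2 .
\end{equation}
With $\theta$ and $\sigma$ as in \eqref{vars}, we define
\[
q:=\chi(\theta)^2F(\sigma),\qquad b:=\chi(\theta)\,\sigma\beta(\sigma).
\]
On their supports $\theta\in J$ and $|\sigma|\le c$. Therefore $I/t=g+\sigma$ satisfies
\begin{equation}\label{supp}
c\le I/t\le c',\qquad c':=c+\sup|g| .
\end{equation}
In particular $q$ and $b$ vanish for $0<I<1$, and they extend by zero to the origin. All
$z$-derivatives of $q$ are $C^1$ in $(t,z)$, and their supports stay in a compact set for
bounded $t$. Thus $q\in C^1([T_0,\infty),S^0)$.

$(a)$ By \eqref{supp}, the rescaled function
$q(t,\sqrt t\,z)=\chi(\vartheta-t)^2F\big(I-g(t,\vartheta-t)\big)$ is supported in the fixed
annulus $c\le I\le c'$. Each of its $z$-derivatives is bounded uniformly in $t$, because every
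$\pa_\theta^kg$ is bounded. Hence $|\pa_z^\alpha q(t,z)|\le C_\alpha t^{-|\alpha|/2}$. This
proves the claim, since $t$ and $1+|z|^2$ are comparable on the support of $q$. The same
reasoning applies to $b$.

$(b)$ Take for $z_t$ the point $\vartheta=\theta_0+t$, $I=t\,g(t,\theta_0)$, at which
$\theta=\theta_0$ and $\sigma=0$.

$(c)$ Both sides vanish for $I<1$. For $I>\frac12$, \eqref{motion} and \eqref{F} give
$\cD q=-t^{-1}\chi(\theta)^2\sigma F'(\sigma)=t^{-1}b^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $Q(t):=\Op(q(t,\cdot))$ and $B(t):=\Op(b(t,\cdot))$. By Theorem \ref{calc}$(i)$ both are
bounded and selfadjoint, and $Q$ is $C^1$ in time.

$(i)$ Apply Theorem \ref{calc}$(i)$ to $t^rq$, which is bounded in $S^r$.

$(ii)$ As $t^{1/2}q$ is bounded in $S^{1/2}$, we have $|\nabla_zq|\le Ct^{-1/2}$. Now use
\eqref{coh} at the point $z_t$ of Lemma \ref{lem}$(b)$.

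$(iii)$ By Theorem \ref{calc}$(iii)$ and Lemma \ref{lem}$(c)$,
\[
\pa_tQ+\im[H_0+V,Q]=t^{-1}B^2+t^{-2}R_1+t^{-2}R_2+t^{-1-\mu}R_3,
\]
where
\begin{align*}
R_1&:=\Op(b\cdot tb)-\Op(b)\Op(tb),\\
R_2&:=\im[\Op(v_0),\Op(t^2q)]-\Op(\{v_0,t^2q\}),\\
R_3&:=\im[\Op(v_{-\mu}),\Op(t^{1+\mu}q)].
\end{align*}
By Lemma \ref{lem}$(a)$, the pairs $(b,tb)$, $(v_0,t^2q)$ and $(v_{-\mu},t^{1+\mu}q)$ are
bounded in $S^0\times S^1$, $S^0\times S^2$ and $S^{-\mu}\times S^{1+\mu}$ respectively.
Theorem \ref{calc}$(ii)$ shows that the symbols of $R_1,R_2,R_3$ are bounded in $S^0$, so
these operators are bounded on $L^2$ uniformly in $t\ge T_0$. Recalling that $\mu\le1$, we get
\[
\frac{\di}{\di t}\la Qu,u\ra
=\big\la(\pa_tQ+\im[H_0+V,Q])u,u\big\ra
\ \ge\ t^{-1}\norm{Bu}_0^2-Ct^{-1-\mu}\norm{u}_0^2 .
\]
Drop the nonnegative term and integrate from $s$ to $t$. Since $\norm{u}_0$ is constant, this
yields \eqref{mono}, after enlarging $C$.
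\end{proof}

\section{Proof of the main theorem}

\paragraph{Proof of $(i)$.}
With $C$ and $T_0$ from Proposition \ref{prop}, fix $T\ge T_0$ such that
$CT^{-1/2}+CT^{-\mu}\le\frac12$. Let $\psi$ be the global solution of \eqref{eq} with
$\psi(T)=\Phi_{z_T}$. It takes values in $\cH^\infty$, and $\norm{\psi(t)}_0=1$. For $t\ge T$
and $r>0$, the three items of the proposition give
\[
\tfrac12\ \le\ 1-CT^{-1/2}-CT^{-\mu}\ \le\ \la Q(t)\psi(t),\psi(t)\ra
\ \le\ C_r\,t^{-r}\norm{\psi(t)}_r .
\]
As $\la t\ra\le\sqrt2\,t$ for $t\ge1$, this proves \eqref{growth}.

\paragraph{Proof of $(ii)$.}
The integral in \eqref{omega} defines a linear map $v\mapsto\omega_v$ from
$C^0_r(\T,S^0_\cl)$ to $C^0(\T)$, and $\sV$ is the complement of its kernel.

\smallskip
\noindent\underline{Open:} It is enough to show that this map is continuous. Since
$\pa_\vartheta=\xi\pa_x-x\pa_\xi$, we have $|\pa_\vartheta v|\le\wp_1(v)$, and
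$\pa_\vartheta v_{-\mu}\to0$ as $I\to\infty$. Letting $I\to\infty$ at fixed $(t,\vartheta)$
gives $|\pa_\vartheta v_0(t,\vartheta)|\le\wp_1(v)$. Hence $\sup|\omega_v|\le\wp_1(v)$.

\smallskip
\noindent\underline{Dense:} Let $w:=\eta(I)\cos(\vartheta-t)$, where $\eta$ is smooth and real,
with $\eta=0$ for $I\le\frac14$ and $\eta=1$ for $I\ge\frac12$. Then $w\in C^0_r(\T,S^0_\cl)$
and $\omega_w(\theta)=\sin\theta$. If $v\notin\sV$ and $\varepsilon\ne0$, we find
$\omega_{v+\varepsilon w}=\varepsilon\sin\theta\not\equiv0$. So $v+\varepsilon w\in\sV$, while
$\mathtt d(v+\varepsilon w,v)\to0$ as $\varepsilon\to0$. \qed

\medskip
We end with the claim on generic initial data made in the introduction.

\begin{remark}\label{rem:data}
Let $v\in\sV$ and $r>0$. The operators $Q(t)$ are uniformly bounded on $L^2$, and \eqref{mono}
extends by density to all $L^2$ solutions. Taking $\liminf_{t\to\infty}$ and then
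$\limsup_{s\to\infty}$ in \eqref{mono}, we see that
\[
\ell(u_0):=\lim_{t\to\infty}\la Q(t)u(t),u(t)\ra,\qquad u(0)=u_0,
\]
exists for all $u_0\in L^2$. By polarization $\ell$ is a bounded quadratic form, and
$\ell(\psi(0))\ge\frac12$. The set $\{u_0\in\cH^r:\ell(u_0)\ne0\}$ is therefore open in
$\cH^r$. It is also dense, because $\varepsilon\mapsto\ell(u_0+\varepsilon\psi(0))$ is a
polynomial of degree exactly two in $\varepsilon\in\R$. For $u_0$ in this set and $t$ large,
Proposition \ref{prop}$(i)$ gives
\[
\norm{u(t)}_r\ \ge\ \frac{|\ell(u_0)|}{2C_r\norm{u_0}_0}\,t^r .
\]
\end{remark}

\end{document}
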